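\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EA}{{\sf EA}}
\newcommand{\PA}{{\sf PA}}
\newcommand{\Th}{{\sf Th}}
\newcommand{\Tr}{{\sf Tr}}
\newcommand{\cl}{{\sf cl}}
\newcommand{\apr}{{\vartriangle}}
\newcommand{\opr}{\Box}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}
\renewcommand{\iff}{\leftrightarrow}

\title[Absorption by Least Witnesses]{Absorption by Least Witnesses\\
\emph{\small or}\\ How to Do Without the Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Visser proved that every recursively enumerable extension of Elementary
Arithmetic, sound or not, has a $\Sigma^0_1$ provability predicate that obeys
the Hilbert-Bernays-L\"ob Conditions, the Kreisel Condition, and the laws of
emission and absorption. We give a short proof of this theorem. Absorption
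is obtained by taking a least witness, with no use of the Fixed Point Lemma, and
no analysis of derivations is needed. Our predicate also satisfies the global
L\"ob Conditions, which provides an example that Visser asked for.
\end{abstract}

\maketitle

\section{Introduction}
If a theory proves that $A$ is provable, must it prove $A$? For ordinary
provability $\opr$ the answer is no, as $\PA+{\sf incon}(\PA)$ shows.
The main theorem of Visser's paper \cite{abso} says that a well-chosen predicate
does better. For every elementarily axiomatized extension $U$ of Elementary
Arithmetic $\EA$, there is a $\Sigma^0_1$-predicate $\apr$ that satisfies the
Hilbert-Bernays-L\"ob Conditions and for which $U\vdash\apr A$ iff $U\vdash A$.
Moreover, $\EA$ proves the formalized equivalence $\opr\apr A\iff\opr A$.
Its left-to-right half is called \emph{absorption}.

We give a simpler proof of the full theorem. One may picture our predicate as
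a listing process. We list the theorems of $U$ in the order of their proofs, but
we do not go past a proof of a $\Sigma^0_1$-sentence until that sentence has
been witnessed. Meanwhile, we list the $\Sigma^0_1$-sentences for which we find
witnesses, and we close off under modus ponens. The sentence $\apr A$ says that
$A$ is eventually listed.

Suppose now that $p$ is a proof of $\apr A$. Since $\apr A$ is itself
$\Sigma^0_1$, the process cannot go past $p$ before it has listed $A$. So $A$
follows by modus ponens from true $\Sigma^0_1$-sentences and the finitely many
theorems with proofs below $p$. The theory $U$ can see this, and it concludes $A$.

\subsection{Historical Note}
Slow provability for Peano Arithmetic $\PA$ was introduced in \cite{frw}.
Henk and Pakhomov \cite{henk} studied its joint logic with ordinary provability,
Lindstr\"om's logic {\sf GLT}, which has absorption among its axioms.
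A predicate with both the L\"ob and the Kreisel Conditions occurs in
\cite[Section 5]{trans}.

The theorem we prove is Theorem 6.9 of \cite{abso}, and our predicate is a variant
of the one used there. The idea of waiting for provable $\Sigma^0_1$-sentences to
come true is credited there to Pakhomov. The idea of adding true
$\Sigma^0_1$-sentences and closing under modus ponens is Visser's. Our
Lemma~\ref{finite}(a) is his Lemma 5.6.

We replace the two principal steps of his proof.
\begin{itemize}
\item
In \cite[Lemma 5.1]{abso}, absorption is derived with an auxiliary
self-referential sentence of the Friedman-Goldfarb-Harrington kind.
We apply the least number principle to $\apr A$ itself.
\item
In \cite[Lemma 6.6]{abso}, reflection for the finite stages is proved in a special
Hilbert system. One takes a minimal derivation, establishes a subformula property,
bounds the derivation, and estimates the cost of the deduction theorem. We use
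only the familiar fact that truth for finitely many sentences can be defined by cases.
\end{itemize}
The construction of \cite{abso} has since been adapted, for extensions of $\PA$, in
\cite{hamk} and its successor \cite{kv}. The proof of absorption in \cite{hamk} again
uses the self-referential sentence. I have not met the least witness argument in the
literature. Visser reports that Pakhomov had another proof of absorption in mind,
but he does not describe it, so I cannot compare it with the present one.

\subsection{Prerequisites}
We assume the basic arithmetization of syntax, as in \cite{hp}. The facts we need are
stated in Subsection~\ref{facts}. No result of \cite{abso} is assumed.

\subsection{Overview of the Paper}
Sections~\ref{conv} and \ref{cond} fix notation and recall the conditions.
Section~\ref{main} contains the whole proof of the main result,
Theorem~\ref{thm}. The last two sections are supplements.
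Section~\ref{pa} recovers Visser's Fefermanian predicate for extensions of $\PA$,
and Section~\ref{app} treats the global L\"ob Conditions.

\section{Conventions and Standard Facts}\label{conv}

\subsection{Theories}
Throughout, $U$ is an extension of $\EA=\mathrm I\Delta_0+{\sf exp}$ in the language
of arithmetic, and $\alpha$ is an elementary, i.e.\ $\Delta_0({\sf exp})$, formula
defining a set of axioms for $U$. By Craig's trick, every recursively enumerable
extension of $\EA$ can be so presented. We write $\opr$ for ordinary provability
from $\alpha$. Since $\EA$ is finitely axiomatizable, it verifies that $U$ extends
$\EA$. The predicate $\opr$ satisfies the L\"ob Conditions over $\EA$.

Recall that $\EA$ has the least number principle for elementary formulas, and that
every elementary formula is $\EA$-equivalent to one of the form $\exists u\,\delta$
with $\delta\in\Delta_0$.

\subsection{Arithmetization}
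We identify syntactic objects with their codes, and we code finite sets by binary
expansions. The coding is monotone: a formula is larger than its proper subformulas,
and a proof is at least as large as each formula in it. The letters $A,B,C$ range
over sentences. Variables that are quantified into $\opr$ stand for numerals.

A \emph{$\Sigma^0_1$-sentence} has the form $\exists y\,\delta(y)$ with
$\delta\in\Delta_0$. The quantifier $\exists$ is primitive, so a
$\Sigma^0_1$-sentence is never an implication. We write $\Sigma$ for the set of these
sentences.

\subsection{Three Facts}\label{facts}
A proof is \emph{elementary in $k$} if its code is bounded by a fixed iterate of the
exponential function applied to $k$. The following standard facts are verifiable in
$\EA$. See \cite{hp}, and in particular Section V.5(b) there for {\sf F}3.
\begin{enumerate}[{\sf F}1.]
\item
Each true numerical instance $\phi(\vec k\,)$ of a fixed elementary formula has a
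$U$-proof that is elementary in $\vec k$. In particular, $\EA\vdash S\to\opr S$ for
$S\in\Sigma$.
\item
The sentence $\forall x\,(x<n\iff\bigvee_{k<n}x=k)$ has a $U$-proof that is elementary
in $n$. So a claim about all $x<n$ can be proved in $U$ case by case.
\item
There is an elementary formula ${\sf wit}(y,s)$ such that, for each
$S=\exists y\,\delta(y)$ in $\Sigma$, the sentence
$\forall y\,({\sf wit}(y,\gn S)\iff\delta(y))$ has an $\EA$-proof that is elementary
in $S$.
\end{enumerate}
The formula ${\sf wit}$ is the usual satisfaction predicate for $\Delta_0$-formulas,
applied to the matrix of $S$.

\section{The Conditions}\label{cond}
We consider the following conditions on a predicate $\apr$.
\begin{itemize}
\item[{\sf L}1.] If $U\vdash A$, then $U\vdash\apr A$.
\item[{\sf L}2.] $U\vdash(\apr A\wedge\apr(A\to B))\to\apr B$.
\item[{\sf L}3.] $U\vdash\apr A\to\apr\apr A$.
\item[{\sf HB}.] $U\vdash S\to\apr S$, for all $S\in\Sigma$.
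\item[{\sf K}.] $U\vdash\apr A$ iff $U\vdash A$.
\end{itemize}
The first three are the L\"ob Conditions, {\sf HB} is the Hilbert-Bernays Condition,
and {\sf K} is the Kreisel Condition. Given {\sf L}1 and {\sf L}2, the condition
{\sf HB} extends to all sentences that are $U$-equivalent to a member of $\Sigma$.

The bimodal logic {\sf GLT} consists of L\"ob's logic {\sf GL} for each of $\opr$ and
$\apr$, together with
\[
\apr A\to\opr A,\qquad \opr A\to\apr\opr A,\qquad
\opr A\to\opr\apr A,\qquad \opr\apr A\to\opr A.
\]
The last two principles are \emph{emission} and \emph{absorption}.

Finally, $\apr$ is \emph{Fefermanian} for $U$ over a subtheory $U_0$ if it is
$U_0$-provably equivalent to ordinary provability from $\gamma$, for some formula
$\gamma$ that numerates in $U_0$ a set of axioms for $U$.

\section{Extensions of Elementary Arithmetic}\label{main}

\subsection{The Construction}\label{constr}
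Call a set $Y$ \emph{closed} if $B\in Y$ and $(B\to C)\in Y$ imply $C\in Y$.
By monotonicity of the coding, every interval $[0,z)$ is closed. So, for
$X\subseteq[0,z)$, the intersection of the closed sets between $X$ and $[0,z)$ is the
least closed set containing $X$. We call it $\cl(X)$. This definition is elementary,
and $\EA$ proves what was just said. We define:
\begin{itemize}
\item
$\Th_n$ is the set of sentences that have a $U$-proof $<n$.
\item
$\Tr_z$ is the set of $S\in\Sigma$ with $S<z$ and $\exists y<z\;{\sf wit}(y,S)$.
\item
$z$ \emph{settles} $n$ iff $n\leq z$ and $\Th_n\cap\Sigma\subseteq\Tr_z$.
\item
$D(z,A)$ iff $z$ settles some $n$ such that $A\in\cl(\Th_n\cup\Tr_z)$.
\end{itemize}
All four notions are elementary. The sets $\Th_n\subseteq[0,n)$ and
$\Tr_z\subseteq[0,z)$ grow with their indices. If $z$ settles $n$, so does every
larger number.

Our predicate is $\exists z\,D(z,A)$, put in $\Sigma^0_1$-form. That is, we choose
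$D_0\in\Delta_0$ with $\EA\vdash D(z,x)\iff\exists u\,D_0(u,z,x)$ and we set
\[
\apr A\;:=\;\exists y\;\exists z\leq y\;\exists u\leq y\;D_0(u,z,\gn A).
\]
Then $\EA$ proves $\apr A\iff\exists z\,D(z,A)$. By {\sf F}3, it also proves
\begin{equation}\tag{\dag}
\gn{\apr A}\in\Tr_z\;\to\;\exists z'<z\;D(z',A).
\end{equation}

\subsection{The Finite Stages}
One lemma contains all that we need to know about a fixed stage $n$.

\begin{lemma}\label{finite}
$\EA$ proves, for all $n$ and $A$:
\begin{enumerate}[a.]
\item
$\opr\,\exists z\,(z\text{ settles }n)$,
\item
$\opr\,\forall z\,(A\in\cl(\Th_n\cup\Tr_z)\to A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We describe the two $U$-proofs, and then check that $\EA$ can build them.

(a) Let $S_1,\dots,S_k$ be the members of $\Th_n\cap\Sigma$. By {\sf F}1 and {\sf F}2,
$U$ proves that there are no others. It proves each $S_i$ and hence, by {\sf F}3,
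that $S_i\in\Tr_{z_i}$ for some $z_i$. The maximum of $n,z_1,\dots,z_k$ settles $n$.

(b) Increasing $n$ only strengthens the claim, so we may assume that $A<n$.
Argue in $U$. Go through the sentences $B<n$ one at a time, distinguishing the
cases $B$ and $\neg B$, and collect those that hold. This yields a set
$T\subseteq[0,n)$ with
\begin{equation}\tag{$\ast$}
\bigwedge_{B<n}\,(\gn B\in T\iff B).
\end{equation}
The following claims concern only numbers below $n$. We check them case by case,
using {\sf F}2, and discard the numbers of the wrong form by {\sf F}1.
\begin{enumerate}[i.]
\item
$\Th_n\subseteq T$. Each $B\in\Th_n$ is a theorem of $U$, so $(\ast)$ puts it in $T$.
\item
$T$ is closed. If $(B\to C)<n$, then $(\ast)$ applies to $B$, to $B\to C$ and to $C$.
\item
$\Tr_z\cap[0,n)\subseteq T$, for all $z$. If $S<n$ is in $\Tr_z$, then $S$ holds by
{\sf F}3, so $(\ast)$ puts it in $T$.
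\end{enumerate}
It follows that $T\cup\Tr_z$ is closed. Indeed, an implication in this set lies in
$T$. Its antecedent is therefore below $n$, and so, if it lies in $T\cup\Tr_z$, it
lies in $T$ by (iii). The consequent is then in $T$ by (ii).

By (i), we get $\cl(\Th_n\cup\Tr_z)\subseteq T\cup\Tr_z$. If $A$ belongs to the
left-hand side, then $A\in T$ by (iii), and $A$ follows by $(\ast)$. This completes
the $U$-proof.

Each of the two proofs consists of $O(n)$ blocks. A block is a $U$-proof $<n$, or a
proof supplied by {\sf F}1--{\sf F}3, or an instance of one of finitely many fixed
arguments, such as adding an element to a set or taking a maximum, applied to
conjunctions and disjunctions of $O(n)$ formulas. All blocks are elementary in $n$,
with a common bound. Hence $\EA$ can form their concatenation, with no appeal to
collection, and verify that it is a proof.
\end{proof}

\subsection{The Argument}

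\begin{lemma}\label{four}
$\EA$ proves the following.
\begin{enumerate}[a.]
\item
$\forall A,B\,((\apr A\wedge\apr(A\to B))\to\apr B)$.
\item
$S\to\apr S$, for each $S\in\Sigma$.
\item
$\forall A\,(\opr A\to\opr\apr A)$.
\item
$\forall A\,(\opr\apr A\to\opr A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Argue in $\EA$.

(a) Let $n_0,z_0$ witness $\apr A$ and let $n_1,z_1$ witness $\apr(A\to B)$. Then
$z:=\max(z_0,z_1)$ settles $n:=\max(n_0,n_1)$. The closed set $\cl(\Th_n\cup\Tr_z)$
contains $A$ and $A\to B$, and hence $B$.

(b) If $S$, then $S\in\Tr_z$ for some $z$, by {\sf F}3. Every $z$ settles $0$, so
$D(z,S)$.

(c) Let $p$ be a proof of $A$. Inside $\opr$ we have $A\in\Th_{p+1}$ by {\sf F}1, and
some $z$ settles $p+1$ by Lemma~\ref{finite}(a). So, inside $\opr$, we have $\apr A$.

(d) Let $p$ be a proof of $\apr A$. Move inside $\opr$. Here we have $\apr A$ and, by
{\sf F}1, we know that $p$ is a proof of it. Take the \emph{least} $z$ with $D(z,A)$,
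and let $n$ be such that $z$ settles $n$ and $A\in\cl(\Th_n\cup\Tr_z)$.

By (\dag) and the minimality of $z$, the $\Sigma^0_1$-sentence $\apr A$ is not in
$\Tr_z$. Since $z$ settles $n$, it is not in $\Th_n$ either. Therefore $n\leq p$.
Thus $A\in\cl(\Th_p\cup\Tr_z)$, and Lemma~\ref{finite}(b) gives $A$.
Returning from $\opr$, we have $\opr A$.
\end{proof}

Visser's theorem now follows.

\begin{theorem}\label{thm}
Let $U$ be an extension of $\EA$ with an elementary axiomatization $\alpha$. The
$\Sigma^0_1$-predicate $\apr$ satisfies the L\"ob Conditions, {\sf HB} and the Kreisel
Condition for $U$, and $\EA\vdash\forall A\,(\opr\apr A\iff\opr A)$. Moreover,
{\sf HB} holds for $\opr$, and {\sf GLT} is arithmetically valid in $U$ for $\opr$
and $\apr$.
\end{theorem}

\begin{proof}
Parts (c) and (d) of Lemma~\ref{four} give the equivalence. Since $\EA$ is sound, the
equivalence is true, which is {\sf K} and includes {\sf L}1. Parts (a) and (b) give
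{\sf L}2 and {\sf HB}. The condition {\sf L}3 is a case of {\sf HB}, as
$\apr A\in\Sigma$. For $\opr$, the condition {\sf HB} is part of {\sf F}1.

Both predicates satisfy the L\"ob Conditions, so {\sf GL} is valid for both, by the
usual proof of L\"ob's Theorem \cite{loeb}. The principle $\opr A\to\apr\opr A$
follows from {\sf HB}. Finally, $\apr A$ implies $\opr\apr A$ by {\sf F}1, and hence
$\opr A$ by absorption.
\end{proof}

\section{Extensions of Peano Arithmetic}\label{pa}
Suppose that $U$ is consistent and that $\EA$ verifies that $U$ extends $\PA$, with
its standard axiomatization. In this case Visser also obtains a Fefermanian predicate
\cite[Section 4 and Theorem 5.15]{abso}. The least witness argument applies to that
predicate too.

Write $\opr_n$ for provability from the $\alpha$-axioms $<n$. In place of
Lemma~\ref{finite}(b) we use, as Visser does, the formalized essential reflexivity of
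$\PA$ (see \cite{kl,bekl}):
\begin{equation}\tag{\ddag}
\EA\vdash\forall n,A\;\opr(\opr_nA\to A).
\end{equation}
Let $D'(z,A)$ say that $z$ settles some $n$ such that $A$ has a proof $<z$ from the
$\alpha$-axioms $<n$. Form $\apr'$ from $D'$ as we formed $\apr$ from $D$, so that
(\dag) holds for $\apr'$ and $D'$.

\begin{theorem}
The predicate $\apr'$ is Fefermanian for $U$ over $U$, and it has all the properties
listed in Theorem~\ref{thm}.
\end{theorem}

\begin{proof}
Put $\widetilde\alpha(x):\iff\alpha(x)\wedge\exists z\,(z\text{ settles }x+1)$.
By Lemma~\ref{finite}(a) and the consistency of $U$, this formula numerates the axioms
of $U$ in $U$. A number that settles $n$ settles all smaller numbers. So, by
considering the largest axiom in a proof, $\EA$ shows that $\apr'$ is provability from
$\widetilde\alpha$.

It remains to check Lemma~\ref{four} for $\apr'$, where it is enough to have (b) in
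$U$. Part (a) holds by concatenation of proofs. For (b), fix a standard $n$ such that
the axioms $<n$ prove $\EA$. Then $U$ proves $S\to\opr_nS$, and it proves that some
$z$ settles $n$. For (c), a proof $p$ of $A$ uses only axioms $<p+1$, and
Lemma~\ref{finite}(a) applies as before. For (d), let $p$ be a proof of $\apr'A$.
Inside $\opr$, the least $z$ with $D'(z,A)$ again forces $n\leq p$. This gives
$\opr_pA$, and $A$ follows by (\ddag).
\end{proof}

\section{An Application}\label{app}
The \emph{global} forms of {\sf L}2 and {\sf L}3 have their sentence quantifiers
inside the theory. In \cite[Example A.2]{abso}, Visser asks for a predicate that
satisfies the L\"ob Conditions in this form and the Kreisel Condition, but is not
Fefermanian. Our $\apr$ is such a predicate, because it admits witnessed
$\Sigma^0_1$-sentences of any size, however far the enumeration of proofs has got.

\begin{theorem}
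For every $U$, the theory $\EA$ proves the global forms of {\sf L}2 and {\sf L}3 for
$\apr$. If $U$ is $\EA$, given by a single axiom, then $\apr$ is not Fefermanian for
$\EA$ over $\EA$.
\end{theorem}

\begin{proof}
Global {\sf L}2 is Lemma~\ref{four}(a). For a fixed $\Delta_0$-formula with a parameter,
$\EA$ proves the equivalence in {\sf F}3 uniformly in the parameter, by the Tarski
conditions for $\Delta_0$-satisfaction. Hence
$\EA\vdash\forall A\,(\apr A\to\exists z\;\gn{\apr A}\in\Tr_z)$. Since every $z$
settles $0$, $\EA$ also proves that $\apr$ holds of all members of $\Tr_z$. This gives
global {\sf L}3.

For the second claim we repeat the argument of \cite[Example 6.2]{abso}. Suppose that
$\apr$ is, provably in $\EA$, provability from $\gamma$, where $\gamma$ numerates in
$\EA$ a set of axioms for $\EA$. Finitely many of these axioms imply the single axiom of
$\EA$, so $\EA\vdash\opr\bot\to\apr\bot$. By absorption,
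$\EA\vdash\opr\opr\bot\to\opr\bot$. L\"ob's Theorem now gives $\EA\vdash\opr\bot$,
contrary to the soundness of $\EA$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bekl}
L.~D. Beklemishev, \emph{Reflection principles and provability algebras in formal
arithmetic}, Russian Math. Surveys \textbf{60} (2005), 197--268.

\bibitem{frw}
S.-D. Friedman, M.~Rathjen and A.~Weiermann, \emph{Slow consistency},
Ann. Pure Appl. Logic \textbf{164} (2013), 382--393.

\bibitem{hp}
P.~H\'ajek and P.~Pudl\'ak, \emph{Metamathematics of First-Order Arithmetic},
Springer, 1993.

\bibitem{henk}
P.~Henk and F.~Pakhomov, \emph{Slow and ordinary provability for Peano Arithmetic},
arXiv:1602.01822, 2016.

\bibitem{kl}
G.~Kreisel and A.~L\'evy, \emph{Reflection principles and their use for establishing
the complexity of axiomatic systems}, Z. Math. Logik Grundlagen Math. \textbf{14}
(1968), 97--142.

\bibitem{kv}
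T.~Kurahashi and A.~Visser, \emph{Extensional independence}, arXiv:2506.13524, 2025.

\bibitem{loeb}
M.~H. L\"ob, \emph{Solution of a problem of Leon Henkin}, J. Symbolic Logic
\textbf{20} (1955), 115--118.

\bibitem{trans}
A.~Visser, \emph{Transductions in arithmetic}, Ann. Pure Appl. Logic \textbf{167}
(2016), 211--234.

\bibitem{abso}
A.~Visser, \emph{The absorption law, or: how to Kreisel a Hilbert-Bernays-L\"ob},
Arch. Math. Logic \textbf{60} (2021), 441--468. Statement numbers refer to
arXiv:1804.07465.

\bibitem{hamk}
A.~Visser, \emph{On a question of Hamkins'}, arXiv:2502.09109, 2025.
\end{thebibliography}

\end{document}
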